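\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\cha}{char}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\db}{\bar\partial}

\title[A short proof of Arapura's theorem]
{Characters of K\"ahler manifolds, polarization,
and a short proof of Arapura's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a compact K\"ahler manifold, the rank one local systems whose $i$th
cohomology has dimension at least $m$ form a finite union of unitary
translates of algebraic tori. We give a short, complete proof of this theorem
of Arapura. Dividing the de Rham complex by the $\partial$-exact forms shows
that the locus is stable under $z\mapsto z|z|^s$. The group axioms for a
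translate of each component are then read off from the three values
$s=-1,2,-2$, by treating $z$ and $\bar z$ as independent variables. No Higgs
cohomology, spectral sequences, deformation theory or orbit closures are needed.
\end{abstract}
\maketitle

Throughout, $X$ is a connected compact K\"ahler manifold. In \cite{A1},
Arapura showed that $\pi_1(X)$ determines the number of fibrations of $X$ over
curves of any given genus $g\ge2$. He obtained this by combining results of
Beauville \cite{B} with a structure theorem for the cohomology of rank one
local systems. The purpose of this note is to prove the structure theorem
directly from textbook Hodge theory.

Write $\cha(X)=\Hom(\pi_1(X),\C^*)$ for the algebraic group of characters. A
character $\varrho$ is the monodromy of a local system $\C_\varrho$, and we put
\[
h^i(\varrho)=\dim H^i(X,\C_\varrho),\qquad
\Sigma^i_m=\{\varrho\in\cha(X)\mid h^i(\varrho)\ge m\}.
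\]
The conjugate $\bar\varrho$ and the absolute value $|\varrho|$ are again
characters, and conjugating cochains gives $h^i(\bar\varrho)=h^i(\varrho)$.
The character is \emph{unitary} if $|\varrho|=1$. An \emph{affine subtorus} is
a connected algebraic subgroup.

\begin{theorem}[{\cite[Theorem 1]{A1}}]\label{main}
For all $i$ and $m$, there are finitely many unitary characters $u_k$ and
affine subtori $T_k\subseteq\cha(X)$ such that $\Sigma^i_m=\bigcup_k u_kT_k$.
\end{theorem}

Linearity of such loci was discovered by Green and Lazarsfeld \cite{GL2}
through deformation theory, a method recently developed further in \cite{CDHP}.
Simpson \cite{S2} and Budur and Wang \cite{BW} instead compare the Betti and
de Rham structures on $\cha(X)$. The $u_k$ can even be chosen of finite order
\cite{S2}, \cite{W}, a refinement that we do not treat. The shortest route to
Theorem~\ref{main} that we know of is Arapura's own, outlined in \cite{A1} and
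carried out in greater generality in \cite{A2}. He finds a scaling symmetry of
$\Sigma^i_m$ and then determines the varieties that have this symmetry. We keep
this division of the problem, and do each half by a more direct argument.

We use two standard facts from Hodge theory. The first is that every class in
$H^1(X,\R)$ is represented by $\theta+\bar\theta$ for some closed holomorphic
$1$-form $\theta$. For the second, let $u$ be a unitary character, and let
$A=\bigoplus A^{p,q}$ be the space of smooth forms with coefficients in $\C_u$,
with differential $\partial+\db$. Put $B=\partial A$, a bigraded subspace. The
$\partial\db$-lemma says that
\begin{equation}\label{ddbar}
\text{if $\beta\in B$ and $\db\beta=0$, then $\beta\in\db B$.}
\end{equation}
The usual proof applies with these coefficients, and we recall it. The K\"ahler
identities are local, so a flat unitary frame shows that they hold on $A$:
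\[
\Delta:=\db\db^*+\db^*\db=\partial\partial^*+\partial^*\partial,
\qquad \partial\db^*=-\db^*\partial .
\]
The Green operator $G$ of $\Delta$ therefore commutes with $\partial$ and $\db$
(see \cite[Chapters 5 and 6]{V} for this background). A $\db$-closed form
$\beta=\partial\alpha$ is orthogonal to $\ker\Delta$, so
$\beta=\Delta G\beta=\db\db^*G\partial\alpha=-\db\partial\db^*G\alpha$, which
is \eqref{ddbar}.

For a closed complex $1$-form $\omega$, let $e(\omega)$ be the character
$\gamma\mapsto\exp(-\int_\gamma\omega)$. This is the monodromy of the
connection $d+\omega$.

\begin{lemma}
If $u$ is unitary and $\theta$ is a closed holomorphic $1$-form, then
$h^i(u\,e(t\theta))$ has the same value for all $t\in\C^*$.
\end{lemma}

\begin{proof}
By de Rham's theorem, the cohomology in question is that of $A$ with the
differential $D_t=\partial+\db+t\theta\wedge{}$. All three terms anticommute
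with $\partial$, so they preserve $B$. The operator $\partial$ is zero both on
$B$ and on $A/B$, so on each of these $D_t=\db+t\theta\wedge{}$.

The subcomplex $(B,D_t)$ is exact. Indeed, let $\beta\in B$ be a nonzero
cocycle of a given degree, and let $\beta^{p,q}$ be its nonzero component with
least $p$. Then $\db\beta^{p,q}=0$, so by \eqref{ddbar} we have
$\beta^{p,q}=\db\eta$ with $\eta\in B^{p,q-1}$. The cocycle $\beta-D_t\eta$
involves only holomorphic degrees greater than $p$. Since these degrees are
bounded by $\dim X$, repeating the step reduces $\beta$ to zero.

Thus $(A,D_t)$ has the same cohomology as $(A/B,\db+t\theta\wedge{})$.
Multiplication by $t^p$ in bidegree $(p,q)$ is an isomorphism from
$(A/B,\db+\theta\wedge{})$ to this last complex.
\end{proof}

The statement of the lemma is known from \cite[IV.2.1]{A2}. The introduction
to that paper points out that, in the present case, the $\partial\db$-lemma
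yields it by making two spectral sequences degenerate, as in
\cite[3.7]{GL1}. The quotient $A/B$ makes both spectral sequences unnecessary.
The next statement is also known, as a consequence of Simpson's comparison of
de Rham and Higgs cohomology \cite[2.2]{S1}. We get it by using the lemma twice.

\begin{theorem}\label{scale}
For every character $\varrho$ and every real $s>-1$, we have
$h^i(\varrho|\varrho|^s)=h^i(\varrho)$.
\end{theorem}

\begin{proof}
Since $-\log|\varrho|\in\Hom(\pi_1(X),\R)=H^1(X,\R)$, we can write
$|\varrho|=e(\theta+\bar\theta)$ with $\theta$ closed and holomorphic. Put
$v=\varrho/|\varrho|$ and $\varrho_{a,b}=v\,e(a\theta+b\bar\theta)$ for
$a,b>0$. Then
\[
\varrho_{a,b}=\bigl[v\,e(b\bar\theta-b\theta)\bigr]\,e\bigl((a+b)\theta\bigr),
\qquad
\overline{\varrho_{a,b}}
=\bigl[\bar v\,e(a\bar\theta-a\theta)\bigr]\,e\bigl((a+b)\theta\bigr).
\]
The characters in square brackets are unitary, because $\bar\theta-\theta$ has
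imaginary periods. By the lemma, the first formula shows that
$h^i(\varrho_{a,b})$ is independent of $a$, and the second that it is
independent of $b$. Finally, $\varrho=\varrho_{1,1}$ and
$\varrho|\varrho|^s=\varrho_{1+s,1+s}$.
\end{proof}

We turn to the proof of Theorem~\ref{main}. Evaluation on generators of
$\pi_1(X)$ embeds $\cha(X)$ as a closed subgroup of some $(\C^*)^n$. Products,
conjugates and absolute values are then taken coordinatewise. Fix a finite
triangulation of $X$, with $c_j$ simplices of dimension $j$, and lift each
simplex to the universal cover. The coboundary maps with coefficients in
$\C_\varrho$ become matrices $d^j(\varrho)$ whose entries are Laurent
polynomials in $\varrho$, and
\[
h^i(\varrho)=c_i-\rank\bigl(d^{i-1}(\varrho)\oplus d^i(\varrho)\bigr).
\]
Hence $\Sigma^i_m$ is cut out by minors. It is therefore Zariski closed and has
finitely many irreducible components. In view of Theorem~\ref{scale}, it only
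remains to prove the following.

\begin{proposition}
Let $\Sigma\subseteq(\C^*)^n$ be Zariski closed, and suppose that
$z|z|^s\in\Sigma$ whenever $z\in\Sigma$ and $s>-1$. Then every irreducible
component $V$ of $\Sigma$ has the form $uT$, where $|u|=1$ and $T$ is an affine
subtorus.
\end{proposition}

\begin{proof}
Recall that a proper closed subvariety of an irreducible complex variety has
empty interior in the classical topology \cite[(2.33)]{M}.

If $z\in V$ lies on no other component, then $z|z|^s\in V$ for $s$ near $0$.
The same then holds for all real $s$, since the equations of $V$ restrict to
analytic functions of $s$. Such points $z$ are dense in $V$, so $V$ is stable
under $z\mapsto z|z|^s$ for every $s\in\R$.

Taking $s=-1$, we find a point $u\in V$ with $|u|=1$. The irreducible variety
$T=u^{-1}V$ contains $1$ and is stable under the same maps. We must show that
it is a group.

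Taking $s=2$ gives $z^2\bar z\in T$ for all $z\in T$. We claim that in fact
\begin{equation}\label{polar}
z^2\bar w\in T\qquad\text{for all }z,w\in T.
\end{equation}
Let $f$ be a Laurent polynomial vanishing on $T$, and put
$F(z,w)=f(z^2\bar w)$. Let $U\subseteq T$ be a small coordinate ball about a
smooth point. For $z,w\in U$ with coordinates $x,y$, there is a convergent
expansion $F=\sum c_{\mu\nu}x^\mu\bar y^\nu$. It vanishes when $y=x$, and
applying $\partial_x^\mu\partial_{\bar x}^\nu$ to this identity at $x=0$ gives
$c_{\mu\nu}=0$. So $F=0$ on $U\times U$. Now $U$ is Zariski dense in $T$, the
function $F$ is a Laurent polynomial in $z$ for fixed $w$, and $\overline F$ is
one in $w$ for fixed $z$. Hence $F=0$ on $T\times U$, and then on $T\times T$.
This proves \eqref{polar}.

Putting $z=1$ in \eqref{polar} shows that $T$ is its own complex conjugate.
Thus $z^2w\in T$ for all $z,w\in T$. In particular, squaring maps $T$ to
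itself. It has finite fibers, so its image is Zariski dense in $T$, and it
follows that $T$ is closed under products. Finally, taking $s=-2$ gives
$\bar z^{-1}\in T$ for $z\in T$, and conjugating gives $z^{-1}\in T$.
\end{proof}

For $\Sigma=\Sigma^i_m$, both $u\in V$ and $T=u^{-1}V$ lie in $\cha(X)$, so
Theorem~\ref{main} is proved.

The corresponding proposition in \cite{A1} is obtained by describing the
Zariski closure of each orbit and showing that a sufficiently general orbit is
dense. The detailed version \cite[II.2]{A2} uses closures of one-parameter
subgroups, a limiting argument on tangent vectors and a dimension count. Here
all of this is replaced by \eqref{polar}.

The theorem is often stated with additional information about the tori, as in
\cite{A2} and \cite{W}. This also comes from the lemma, now used with complex
$t$.

\begin{corollary}
If $uT$ is an irreducible component of $\Sigma^i_m$, written as above, then the
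Lie algebra of $T$ is a Hodge substructure of $H^1(X,\C)$. In particular,
$\dim T$ is even.
\end{corollary}

\begin{proof}
As $T$ is an affine subtorus, its Lie algebra is $W\otimes\C$ for a rationally
defined subspace $W\subseteq H^1(X,\R)$, and $\varrho\mapsto-\log|\varrho|$
maps $uT$ continuously onto $W$. Let $\varrho\in uT$ lie on no other component.
As in the proof of Theorem~\ref{scale}, write $\varrho=u'e(2\theta)$ with $u'$
unitary and $|\varrho|=e(\theta+\bar\theta)$. By the lemma,
$u'e(2t\theta)\in uT$ for all complex $t$ near $1$. Hence
$t\theta+\bar t\bar\theta\in W$ for these $t$, and so $\theta\in W\otimes\C$.
The classes $\theta+\bar\theta$ obtained in this way are dense in $W$.
Therefore $W\otimes\C$ contains the $(1,0)$ part of each of its elements.
\end{proof}

\section*{Acknowledgments}
The theorem, and the plan of deducing it from a scaling symmetry, are
Arapura's. The use of the $\partial\db$-lemma in this subject goes back to
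Green and Lazarsfeld \cite{GL1}, and discarding the exact subcomplex
$\partial A$ is adapted from the formality argument of Deligne, Griffiths,
Morgan and Sullivan \cite{DGMS}. Treating $z$ and $\bar z$ as independent is
the classical device of polarization, though I have not seen it applied to this
problem. The nearest argument that I know is Deligne's, reported in \cite{S2},
which obtains linearity from analyticity in two different complex structures.

\end{document}
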